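\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb,amsthm,amsmath,amsfonts}
\usepackage{enumerate}
\usepackage{mathrsfs}
\usepackage{hyperref}
\allowdisplaybreaks[1]

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Wc}{\mathcal{W}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\amax}{{\bar\alpha}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title[Continuity of invariant measures in every dimension]{Continuity of invariant measures for singular stochastic diffusion equations in every dimension}
\author{Claude}
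\date{Autonomous unpublished manuscript}

\begin{abstract}
The stochastic $p$-Laplace equation, $p\ge1$, and the stochastic fast diffusion and porous medium equations, $r\ge0$, are studied on a bounded Lipschitz domain of any dimension, with Dirichlet boundary conditions and arbitrary Hilbert--Schmidt additive noise. It is shown that each has a unique invariant measure, on $L^1$ and on $L^1+H^{-1}$ respectively, and that this measure is continuous in the exponent in the Wasserstein distance. The solutions are continuous in the exponent in mean, uniformly on the whole time axis. The multivalued cases $p=1$ and $r=0$ are included.

The same statements hold in $L^2$ and $H^{-1}$, for every noise, if and only if the energy dominates the Hilbert norm. Otherwise a generic noise of rank one admits no invariant measure on the Hilbert space. An integrability condition on the noise, optimal for the $p$-Laplace family, restores existence and continuity there.
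\end{abstract}
\keywords{Stochastic $p$-Laplace equation, total variation flow, sign fast diffusion, invariant measure, variational convergence, obstacle problem}
\subjclass[2020]{60H15; 35K67, 37L40, 49J45}
\maketitle

\section{Introduction}

Fix $d\ge1$, a bounded Lipschitz domain $\Lambda\subset\R^d$, and a cylindrical Wiener process $W$ in a separable Hilbert space $U$, defined on a normal filtered probability space $(\Omega,\mathscr F,\{\mathscr F_t\},\P)$. This paper concerns the equation
\[
(\mathrm{PL}_p)\qquad dX=\operatorname{div}\bigl[\abs{\nabla X}^{p-2}\nabla X\bigr]\,dt+B\,dW,\qquad p\in[1,\infty),
\]
with $B\in L_2(U,L^2(\Lambda))$, and the equation
\[
(\mathrm{FD}_r)\qquad dX=\Delta\bigl[\abs{X}^{r-1}X\bigr]\,dt+B\,dW,\qquad r\in[0,\infty),
\]
with $B\in L_2(U,H^{-1}(\Lambda))$. Both carry homogeneous Dirichlet conditions. The endpoints are inclusions: $p=1$ is the total variation flow, and $r=0$ is the sign fast diffusion, which arises in models of self-organized criticality.

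Ciotir and T\"olle \cite[Theorem 3.2]{CT} (see also \cite{CTc}) proved that the invariant measures are weakly continuous in the exponent for
\begin{equation}\label{oldrange}
1\vee\tfrac{2d}{d+2}<p\le2,\qquad 0\vee\tfrac{d-2}{d+2}<r\le1.
\end{equation}
In this range the energy space embeds compactly into the Hilbert space, and uniqueness is due to Liu and T\"olle \cite{LT}. For $p\to1$ they obtained convergence of the solutions when $d\le2$. Convergence of the invariant measures was obtained for $d=1$, conditionally on a uniqueness conjecture \cite[Conjecture 4.5, Theorem 4.6]{CT}.

Gess and T\"olle \cite{GT14} then proved ergodicity, for spatially regular noise, for $p=1$, $d\le2$ and for $r=0$, $d=1$. In \cite{GT16} they reached all $d$ and all $p\in[1,2)$, for Neumann conditions on smooth convex domains and $H^3$-valued noise with $\sum_k\norm{Be_k}_\infty^2<\infty$. That paper also shows, for fixed $p$, that the invariant measures of nonlocal approximations converge weakly as measures on $L^p$. On bounded time intervals, weak convergence of solutions under perturbations of the exponent is known in all dimensions \cite{GTstab}; see \cite{T11,T26} for the deterministic theory. For mixing rates we refer to \cite{SST} and to the recent survey \cite{BT}. We know of no unconditional result on continuity of the invariant measures at $p=1$, at $r=0$, or at or below the critical exponents in \eqref{oldrange}.

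We settle the question for all exponents and all dimensions.
\begin{enumerate}[(a)]
\item For every $B$ there is a unique invariant measure on $L^1(\Lambda)$, resp.\ $L^1(\Lambda)+H^{-1}(\Lambda)$. It is continuous in $p\in[1,\infty)$, resp.\ $r\in[0,\infty)$. The solutions are continuous in the exponent in mean, uniformly in $t\in[0,\infty)$.
\item The same holds in $L^2(\Lambda)$ for $p\ge\frac{2d}{d+2}$, and in $H^{-1}(\Lambda)$ for $r\ge\frac{d-2}{d+2}$, $(d,r)\ne(2,0)$. This includes the conjecture of \cite{CT} and the limit $p\to1$ for $d\le2$, without any regularity of the noise.
\item For all remaining exponents (b) is false: for generic noise of rank one there is no invariant measure on the Hilbert space.
\item If the pointwise variance of the noise lies in $L^{2d/(d+2)}$, resp.\ $L^\infty$, then the invariant measures live on the Hilbert space and are continuous there, for all exponents. The number $2d/(d+2)$ is optimal.
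\end{enumerate}

The proof combines non-expansiveness, recurrence and an event of small noise. This scheme is that of \cite{KPS,ESvR,GT14,GT16}; see \cite{DV} for its use in $L^1$. Two estimates allow us to run it without compactness and without regularity of $B$. Recurrence comes from It\^o's formula for the distance to a convex set (Lemma \ref{projlem}). For $(\mathrm{PL}_p)$ this is a truncation estimate, as used for renormalized solutions with $L^1$ data \cite{SZ}. For $(\mathrm{FD}_r)$ the truncation is replaced by a double obstacle problem, whose connection with the deterministic flow at $r=0$ appears in \cite{BCNO}. The event of small noise is produced by a Girsanov feedback, a device familiar from asymptotic coupling \cite{Hai}, which we adapt to a splitting of $B$ determined by the energy (Lemma \ref{couplem}).

\subsection*{Organization of the paper}
Section \ref{solsec} constructs the solutions and proves their continuity in the exponent on bounded time intervals. Section \ref{invsec} contains the main result, Theorem \ref{main}, which gives (a) and (b). Section \ref{noncosec} proves (c) and (d), and shows that for general noise no rate of convergence can be added at the endpoint. The deterministic facts about the energies are gathered in the Appendix.

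\section{Convergence of solutions}\label{solsec}

The two families are treated together, with a common parameter $\alpha\in[1,\amax]$, where $\amax\in[2,\infty)$ is fixed but arbitrary. All function spaces are over $\Lambda$, and $H^1_0$ is normed by $\norm{\nabla\cdot}_2$. We put
\[
\begin{array}{c|cccccc}
 &\alpha&H&\Hc&G&Du&S\\\hline
(\mathrm{PL})&p&L^2&L^2&\mathrm{id}&\nabla\bar u&W^{1,\amax}_0\\
(\mathrm{FD})&r+1&H^{-1}&H^1_0&(-\Delta)^{-1}&u&L^{\amax}
\end{array}
\]
where $\bar u$ is the extension of $u$ by zero to $\R^d$. Thus $G$ is an isometry of $H$ onto $\Hc$. Norms and inner products without subscript refer to $H$. The separable Banach space
\[
E:=L^1+H,\qquad\norm{u}_E:=\inf\{\norm a_1+\norm h:\ u=a+h\},
\]
contains $H$ as a dense Borel subset. In case (PL) it is $L^1$ with an equivalent norm. In case (FD) it is the space familiar from elliptic equations with measure data \cite{BGO}.

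For $u\in E$ let $N_\alpha(u):=\norm{Du}_{L^\alpha}$ if $\alpha>1$, and let $N_1(u)$ be the total variation of the measure $Du$. The value is $+\infty$ if $Du$ is not of the required kind. With $\Phi^\alpha:=\frac1\alpha N_\alpha^\alpha$, both equations read
\[
dX+\partial\Phi^\alpha(X)\,dt\ni B\,dW\quad\text{in }H.
\]
Constants $C$ may depend on $\Lambda$, $\amax$ and $B$, but never on $\alpha$. By Young's and H\"older's inequalities,
\begin{equation}\label{basic}
N_\alpha\le1+\Phi^\alpha,\qquad N_\alpha\le CN_\beta\quad(\alpha\le\beta),\qquad\Phi^\alpha\le\abs\Lambda+\norm\cdot_S^\amax.
\end{equation}
We write $\abs u_1$ for the total variation of $u$ as a measure on $\Lambda$. By Lemma \ref{applem}, for $u,k\in H$ with $Gk$ bounded,
\begin{equation}\label{mass}
\norm u_E\le\abs u_1\le CN_1(u),\qquad\abs{(k,u)}\le\norm{Gk}_\infty\abs u_1.
\end{equation}

\begin{defi}
The exponent $\alpha$ is \emph{coercive} if $\norm u\le CN_\alpha(u)$ for all $u\in H$.
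\end{defi}

By the Sobolev embeddings and their sharpness, $\alpha$ is coercive if and only if $\alpha\ge\frac{2d}{d+2}$, with one exception: in case (FD) with $d=2$, the exponent $\alpha=1$ is not coercive.

Choosing an orthonormal basis of $U$, we write $BW=\sum_kb_k\gamma_k$ with independent real Brownian motions $\gamma_k$ and $\sum_k\norm{b_k}^2=\norm B_{HS}^2$. For $\lambda\in(0,1]$ let $\Phi^\alpha_\lambda$ be the Moreau--Yosida regularization of $\Phi^\alpha$ in $H$, and let $J_\lambda:=(1+\lambda\partial\Phi^\alpha)^{-1}$. For $x\in H$ let $X^\lambda$ solve the equation with Lipschitz drift
\begin{equation}\label{yosida}
dX^\lambda+\xi^\lambda\,dt=B\,dW,\qquad X^\lambda(0)=x,\qquad\xi^\lambda:=\lambda^{-1}(X^\lambda-J_\lambda X^\lambda).
\end{equation}
Recall that $\xi^\lambda=\nabla\Phi^\alpha_\lambda(X^\lambda)\in\partial\Phi^\alpha(J_\lambda X^\lambda)$ and $\Phi^\alpha\circ J_\lambda\le\Phi^\alpha_\lambda\le\Phi^\alpha$. In particular,
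\begin{equation}\label{subgr}
(\xi^\lambda,X^\lambda-z)\ge\Phi^\alpha(J_\lambda X^\lambda)-\Phi^\alpha(z),\qquad z\in H.
\end{equation}

\begin{thm}\label{solthm}
Let $B\in L_2(U,H)$, $x,y\in H$ and $T>0$.
\begin{enumerate}[(i)]
\item As $\lambda\to0$, $X^\lambda$ converges in $L^2(\Omega;C([0,T];H))$. The limit $X^x_\alpha$ is called the solution.
\item If $\alpha_n\to\alpha_0$, then $\E\sup_{t\le T}\norm{X^x_{\alpha_n}(t)-X^x_{\alpha_0}(t)}^2\to0$.
\item If $BW$ has continuous paths in $S$, then, for suitable versions, the map $\alpha\mapsto X_\alpha^x\in C([0,T];H)$ is $\P$-a.s.\ continuous on $[1,\amax]$.
\item For $F=H$ and for $F=E$, $t\mapsto\norm{X^x_\alpha(t)-X^y_\alpha(t)}_F$ is $\P$-a.s.\ non-increasing.
\end{enumerate}
\end{thm}

\begin{proof}
\textbf{Step I.} We begin with a pathwise estimate, of the type used for Skorokhod problems \cite{Ras}. Let $\Psi$ be any of the functionals $\Phi^\alpha$, $\Phi^\alpha_\lambda$. Since $\Psi$ is even and non-negative,
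\begin{equation}\label{dual}
\abs{(\xi,v)}\le(\xi,u)+\Psi(v)\qquad\text{for }\xi\in\partial\Psi(u),\ v\in H.
\end{equation}
Let $w:[0,T]\to S$ be piecewise linear with $w(0)=0$. By \cite[Theorem 3.6]{Br}, the problem $u'+\partial\Psi(u)\ni w'$, $u(0)=x$, has a unique strong solution $u=:\Gamma_\Psi(w)$. Put $\xi:=w'-u'$. By \eqref{dual},
\[
\tfrac{d}{dt}\norm{u-w}^2=-2(\xi,u)+(\xi,2w)\le-(\xi,u)+\Psi(2w).
\]
Hence, by \eqref{basic}, $\int_0^T(\xi,u)\,dt$ is bounded in terms of $T$, $\norm x$ and $\sup_t\norm w_S$. Let $\tilde w$ be a second path and $\eps:=\sup_t\norm{w-\tilde w}_S>0$. Monotonicity and \eqref{dual} with $v=(w-\tilde w)/\eps$ give
\[
\tfrac12\tfrac d{dt}\norm{(u-w)-(\tilde u-\tilde w)}^2\le(\xi-\tilde\xi,w-\tilde w)\le\eps\bigl[(\xi,u)+(\tilde\xi,\tilde u)+2\abs\Lambda+2\bigr].
\]
So $\Gamma_\Psi$ is $\frac12$-H\"older continuous on bounded sets, uniformly in $\Psi$, and extends to all $w\in C([0,T];S)$ with $w(0)=0$.

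Suppose that $\Psi_n\to\Psi$ in the sense of Mosco. Then the resolvents converge \cite[Theorem 3.26]{A}, and so $\Gamma_{\Psi_n}(w)\to\Gamma_\Psi(w)$ in $C([0,T];H)$ for piecewise linear $w$ \cite[Theorem 3.16]{Br}. By equicontinuity this holds for all $w$. It applies to $\Phi^\alpha_\lambda\uparrow\Phi^\alpha$ and, by Lemma \ref{applem}, to $\Phi^{\alpha_n}\to\Phi^{\alpha_0}$.

\textbf{Step II.} It\^o's formula, monotonicity and the Burkholder--Davis--Gundy inequality bound $\E\sup_{t\le T}\norm{X^\lambda}^4$ uniformly in $\alpha$ and $\lambda$. They also give
\begin{equation}\label{noisecont}
\E\sup_{t\le T}\norm{X^\lambda-\tilde X^\lambda}^2\le cT\norm{B-\tilde B}^2_{HS}
\end{equation}
with an absolute constant $c$, where $\tilde X^\lambda$ is driven by $\tilde B$. If $BW$ is continuous in $S$, then $X^\lambda=\Gamma_{\Phi^\alpha_\lambda}(BW)$. In that case Step I and the fourth moment bound yield (i)--(iii), with $X^x_\alpha=\Gamma_{\Phi^\alpha}(BW)$. Operators of finite rank with range in $S$ are dense in $L_2(U,H)$, so (i) and (ii) follow in general from \eqref{noisecont}.

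\textbf{Step III.} Let $z$ be the difference of two solutions $X^\lambda$, $Y^\lambda$ of \eqref{yosida}. For $s\le t$,
\[
z(t)=e^{-(t-s)/\lambda}z(s)+\frac1\lambda\int_s^te^{-(t-\sigma)/\lambda}\bigl(J_\lambda X^\lambda(\sigma)-J_\lambda Y^\lambda(\sigma)\bigr)\,d\sigma.
\]
As $J_\lambda$ is non-expansive for $\norm\cdot_F$ (Lemma \ref{applem}), Gr\"onwall's lemma gives $\norm{z(t)}_F\le\norm{z(s)}_F$. Letting $\lambda\to0$ proves (iv).
\end{proof}

By (iv), $x\mapsto X^x_\alpha$ extends by continuity to $x\in E$. The flow and Markov properties pass from \eqref{yosida} to the limit, so we obtain Feller semigroups on $H$ and on $E$. We assume that $\mathscr F_0$ carries initial data of any prescribed law.

Write $m(f):=\int f\,dm$, and let $m^x_T:=\frac1T\int_0^T\Lc(X_\alpha^x(t))\,dt$ be the averaged law, $x\in H$. Since $\norm{J_\lambda X^\lambda-X_\alpha^x}\le\norm{X^\lambda-X^x_\alpha}+\norm{J_\lambda X^x_\alpha-X^x_\alpha}\to0$ in measure, Fatou's lemma gives
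\begin{equation}\label{fatou}
m_T^x(f)\le\liminf_{\lambda\to0}\frac1T\,\E\int_0^Tf(J_\lambda X^\lambda)\,dt
\end{equation}
for lower semi-continuous $f:H\to[0,\infty]$. From It\^o's formula, \eqref{subgr} and \eqref{fatou} we get
\begin{equation}\label{energy}
\frac1T\,\E\int_0^T(\xi^\lambda,X^\lambda)\,dt\le\frac{\norm x^2}{2T}+\frac{\norm B_{HS}^2}2,\qquad m^x_T(\Phi^\alpha)\le\frac{\norm x^2}{2T}+\frac{\norm B_{HS}^2}2.
\end{equation}

\begin{rem}\upshape
These are the solutions considered in \cite{CT}. Indeed, by \eqref{subgr} they satisfy the variational inequality of \cite{BDPR} and \cite[Definition 4.2]{CT}. For coercive $\alpha>1$, the variational solution \cite{PR} obeys the estimates of Step I and \eqref{noisecont}, with the duality pairing in place of the inner product, and hence equals $X^x_\alpha$.

With $\amax=2$, part (iii) extends the almost sure convergence as $p\to1$ of \cite[Theorem 4.4]{CT} to all $d$, for $B\in L_2(U,H^1_0)$. We do not know whether (iii) holds for every $B\in L_2(U,H)$. It is not used below.
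\end{rem}

\section{Convergence of invariant measures}\label{invsec}

Denote by $\Wc_F$ the Wasserstein distance of order one over a Banach space $F$. Convergence in $\Wc_F$ implies weak convergence of probability measures on $F$.

\begin{thm}\label{main}
Let $d\ge1$, $B\in L_2(U,H)$ and $I=[\underline\alpha,\amax]\subset[1,\infty)$. Either let $F=E$, or let $F=H$ and assume that $\underline\alpha$ is coercive. Let $x\in F$ and $\alpha_n\to\alpha_0$ in $I$.
\begin{enumerate}[(i)]
\item For each $\alpha\in I$ there is exactly one invariant probability measure $\mu_\alpha$ on $F$. It satisfies $\mu_\alpha(\Phi^\alpha)\le\frac12\norm B_{HS}^2$, and
\[
\lim_{t\to\infty}\sup_{\alpha\in I}\Wc_F\bigl(\Lc(X^x_\alpha(t)),\mu_\alpha\bigr)=0.
\]
\item $\lim_n\Wc_F(\mu_{\alpha_n},\mu_{\alpha_0})=0$.
\item $\lim_n\sup_{t\ge0}\E\norm{X^x_{\alpha_n}(t)-X^x_{\alpha_0}(t)}_F=0$.
\end{enumerate}
If $F=H$, then (ii) holds for Wasserstein distances of every finite order, and (iii) holds for every power of the norm.
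\end{thm}

By uniqueness on $E$, the two choices of $F$ give the same measure when both are available.

\begin{proof}
By \eqref{basic} and \eqref{mass} there is $C_*$ with $\norm u_F\le C_*N_\alpha(u)$ for all $u\in H$, $\alpha\in I$. Jensen's inequality then shows, for probability measures $m$ on $H$, that
\begin{equation}\label{jensen}
m(\Phi^\alpha)\le\delta\le1/\amax\quad\Longrightarrow\quad m(\norm\cdot_F)\le C_*(\amax\delta)^{1/\amax}.
\end{equation}
We first prove three lemmas. The first two show that, on average, the solution stays $F$-close to a ball of $H$. The third couples solutions that start in such a ball.

For $M>0$ let $\Pi_M$ be the metric projection in $H$ onto the closed convex set
\[
K_M:=\{k\in H:\ \abs{Gk}\le M\text{ a.e.}\},
\]
and put
\[
\Theta_My:=y-\Pi_My,\qquad V_M(y):=\tfrac12\norm{\Theta_My}^2,\qquad\chi_M(y):=M^{-1}\abs{G\Pi_My}.
\]
The map $\Theta_M=\nabla V_M$ is monotone, and $\chi_M:H\to\Hc$ is continuous with $0\le\chi_M\le1$. The projection is characterized by $(\Theta_My,k-\Pi_My)\le0$ for $k\in K_M$. Taking $k=0$ and using \eqref{mass}, we find
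\begin{equation}\label{proj}
M^2\norm{\chi_M(y)}_\Hc^2=\norm{\Pi_My}^2\le(\Pi_My,y)\le M\abs y_1.
\end{equation}
Moreover, by Lemma \ref{splitlem},
\begin{equation}\label{split}
\Phi^\alpha(\Pi_My)+\Phi^\alpha(\Theta_My)\le\Phi^\alpha(y).
\end{equation}

\begin{lem}\label{projlem}
Let $g_k\in\Hc\cap L^\infty$, with $g_k=0$ for all but finitely many $k$, and set
\[
\Sigma(y):=\sum_k\norm{Gb_k-(1-\chi_M(y))g_k}_\Hc^2.
\]
Then for all $x\in H$, $T>0$ and $\alpha\in[1,\amax]$,
\[
m^x_T(\Phi^\alpha\circ\Theta_M)\le\frac{\norm x^2}{2T}+\frac12m^x_T(\Sigma).
\]
\end{lem}
\begin{proof}
Let $y,h\in H$, $\chi:=\chi_M(y)$, and let $g\in\Hc$ with $\norm g_\infty\le M$. Put $z:=G^{-1}((1-\chi)g)$. Since $\abs{G\Pi_My}+(1-\chi)M=M$, both $\Pi_My+z$ and $\Pi_My-z$ lie in $K_M$. Hence $(\Theta_My,z)=0$, and
\begin{equation}\label{taylor}
V_M(y+h)\le\tfrac12\norm{y+h-\Pi_My-z}^2=V_M(y)+(\Theta_My,h)+\tfrac12\norm{Gh-(1-\chi)g}_\Hc^2.
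\end{equation}
We apply this with $y=X^\lambda(t)$, $h=X^\lambda(t+s)-X^\lambda(t)$ and $g=1_A\sum_kg_k\zeta_k$. Here $\zeta_k:=\gamma_k(t+s)-\gamma_k(t)$ and $A:=\{\sum_k\norm{g_k}_\infty\abs{\zeta_k}\le M\}$. Then
\[
Gh-(1-\chi)g=\sum_k\bigl(Gb_k-(1-\chi)g_k\bigr)\zeta_k-G\int_t^{t+s}\xi^\lambda\,d\sigma+1_{A^c}\sum_k(1-\chi)g_k\zeta_k.
\]
The $\zeta_k$ are independent of $\mathscr F_t$, so the first term has second moment $s\,\E\Sigma(X^\lambda(t))$. The second moments of the other two are $o(s)$ as $s\downarrow0$. Thus the upper right derivative of the continuous function $t\mapsto\E V_M(X^\lambda(t))$ is at most
\[
-\E\bigl(\xi^\lambda(t),\Theta_MX^\lambda(t)\bigr)+\tfrac12\E\Sigma(X^\lambda(t)).
\]
The function $\Sigma$ is continuous on $H$ with at most quadratic growth. So this bound is continuous in $t$ and may be integrated.

Put $u:=J_\lambda X^\lambda$, so that $X^\lambda-u=\lambda\xi^\lambda$ and $\xi^\lambda\in\partial\Phi^\alpha(u)$. Monotonicity of $\Theta_M$, the subgradient inequality and \eqref{split} give, in this order,
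\[
(\xi^\lambda,\Theta_MX^\lambda)\ge(\xi^\lambda,u-\Pi_Mu)\ge\Phi^\alpha(u)-\Phi^\alpha(\Pi_Mu)\ge\Phi^\alpha(\Theta_Mu).
\]
Integrate over $[0,T]$, use $V_M(x)\le\frac12\norm x^2$, and let $\lambda\to0$ with the help of \eqref{fatou}.
\end{proof}

For $R>0$ and $y\in F$ let $\rho_R(y):=\inf\{\norm{y-z}_F:\ z\in H,\ \norm z\le R\}$.

\begin{lem}\label{reclem}
For every $\eps>0$ there are $R,\delta>0$ such that $m^x_T(\rho_R)\le\eps$ whenever $\alpha\in I$, $T>0$ and $\norm x^2\le\delta T$.
\end{lem}
\begin{proof}
Choose $\delta\le1/(2\amax)$ with $C_*(2\amax\delta)^{1/\amax}\le\eps/2$. Choose $g_k\in C_c^\infty(\Lambda)$, finitely many of them non-zero, with $\sum_k\norm{Gb_k-g_k}_\Hc^2\le\delta$. Multiplication by $g_k$ is bounded on $\Hc$, so $\frac12\Sigma\le\delta+C_g\norm{\chi_M}_\Hc^2$ with $C_g$ independent of $M$. By \eqref{proj}, \eqref{mass}, \eqref{basic} and \eqref{energy},
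\[
M^2\,m_T^x(\norm{\chi_M}_\Hc^2)=m^x_T(\norm{\Pi_M\cdot}^2)\le CM.
\]
For large $M$, Lemma \ref{projlem} therefore gives $m^x_T(\Phi^\alpha\circ\Theta_M)\le2\delta$, and \eqref{jensen} gives $m^x_T(\norm{\Theta_M\cdot}_F)\le\eps/2$. Finally,
\[
\rho_R(y)\le\norm{\Theta_My}_F+(\norm{\Pi_My}-R)^+\le\norm{\Theta_My}_F+\norm{\Pi_My}^2/R,
\]
and it suffices to take $R\ge2CM/\eps$.
\end{proof}

\begin{lem}\label{couplem}
For all $R,\eps>0$ there are $\tau,\kappa>0$ such that
\[
\P\bigl(\norm{X^x_\alpha(\tau)-X^y_\alpha(\tau)}_F\le\eps\bigr)\ge\kappa\qquad\text{for all }\alpha\in I,\ \norm x\le R,\ \norm y\le R.
\]
\end{lem}
\begin{proof}
Fix $\delta\le1/(11\amax)$ with $2C_*(11\amax\delta)^{1/\amax}\le\eps/2$. Put $\tau:=R^2/\delta$, and fix $n\ge1$ with $\sum_{k>n}\norm{b_k}^2\le\delta$.

We split $b_1,\dots,b_n$ as follows. For $s>0$ let $c_k$ minimize $\frac12\norm{b_k-c}^2+sN_\alpha(c)$ over $c\in H$, and let $e_k:=b_k-c_k$. Then $e_k\in s\,\partial N_\alpha(c_k)$, and since $N_\alpha$ is a seminorm,
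\begin{equation}\label{ek}
\abs{(e_k,v)}\le sN_\alpha(v),\qquad v\in H.
\end{equation}
By minimality and \eqref{basic},
\[
\sum_{k\le n}\bigl(\tfrac12\norm{e_k}^2+sN_\alpha(c_k)\bigr)\le\omega(s):=\sum_{k\le n}\inf_{v\in S}\bigl(\tfrac12\norm{b_k-v}^2+Cs\norm v_S\bigr).
\]
Note that $\omega$ does not depend on $\alpha$, and that $\omega(s)\to0$ as $s\to0$ because $S$ is dense in $H$.

Put $L:=\delta/(ns)$ and $h_k:=L\tanh(L\gamma_k)$ for $k\le n$. Define $\Q$ by
\[
\frac{d\Q}{d\P}:=\exp\Bigl(-\sum_{k\le n}\int_0^\tau h_k\,d\gamma_k-\frac12\sum_{k\le n}\int_0^\tau h_k^2\,dt\Bigr),\qquad\text{so that}\quad\E\Bigl(\frac{d\Q}{d\P}\Bigr)^2\le e^{nL^2\tau}.
\]
Under $\Q$, the processes $\tilde\gamma_k:=\gamma_k+\int_0^\cdot h_k\,dt$, $k\le n$, and $\tilde\gamma_k:=\gamma_k$, $k>n$, are independent Brownian motions on $[0,\tau]$. For $k\le n$, It\^o's formula gives
\[
\tfrac d{dt}\E_\Q\cosh(L\gamma_k)\le L^2\bigl(1-\tfrac12\E_\Q\cosh(L\gamma_k)\bigr),
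\]
and hence $\E_\Q\cosh(L\gamma_k(t))\le2$. The process $Z:=\sum_{k\le n}c_k\gamma_k$ satisfies
\[
N_\alpha(Z)\le\frac{n\,\omega(s)}\delta\max_{k\le n}\abs{L\gamma_k}.
\]
We can therefore fix $s$, independently of $\alpha$, such that $\omega(s)\le\delta$, $\E_\Q N_\alpha(Z(t))\le\delta$ and $\E_\Q\Phi^\alpha(Z(t))\le\delta$ for all $t\le\tau$.

Now
\[
d(X^\lambda-Z)=-\xi^\lambda\,dt-\sum_{k\le n}h_ke_k\,dt+\sum_{k\le n}e_k\,d\tilde\gamma_k+\sum_{k>n}b_k\,d\tilde\gamma_k.
\]
We apply It\^o's formula to $\frac12\norm{X^\lambda-Z}^2$ under $\Q$ and use \eqref{subgr} with $z=Z$. The It\^o correction contributes at most $2\delta\tau$, and $\Phi^\alpha(Z)$ at most $\delta\tau$. Since $d\Q/d\P\in L^2(\P)$, we may let $\lambda\to0$ as in \eqref{fatou}. With $X:=X^x_\alpha$ we obtain
\[
\E_\Q\int_0^\tau\Phi^\alpha(X)\,dt\le\frac{R^2}2+3\delta\tau+L\sum_{k\le n}\E_\Q\int_0^\tau\abs{(e_k,X-Z)}\,dt<\infty.
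\]
By \eqref{ek} and the choice of $L$,
\[
L\sum_{k\le n}\abs{(e_k,X-Z)}\le\delta N_\alpha(X-Z)\le\delta\bigl(1+\Phi^\alpha(X)+N_\alpha(Z)\bigr).
\]
Absorbing the term $\delta\Phi^\alpha(X)$ gives $\frac1\tau\E_\Q\int_0^\tau\Phi^\alpha(X)\,dt\le11\delta$. The same holds for $X^y_\alpha$, with the same $\Q$. By Theorem \ref{solthm}(iv) and \eqref{jensen},
\[
\E_\Q\norm{X^x_\alpha(\tau)-X^y_\alpha(\tau)}_F\le\frac1\tau\,\E_\Q\int_0^\tau\bigl(\norm{X^x_\alpha}_F+\norm{X^y_\alpha}_F\bigr)\,dt\le\frac\eps2.
\]
So the event in question has $\Q$-probability at least $\frac12$. By the Cauchy--Schwarz inequality, its $\P$-probability is at least $\kappa:=\frac14e^{-nL^2\tau}$.
\end{proof}

We return to the theorem. Given $\eps>0$, take $R,\delta$ from Lemma \ref{reclem}, and then $\tau,\kappa$ from Lemma \ref{couplem}. None of these depends on $\alpha$.

\textbf{Step I.} Let $x,y\in F$, and let $x',y'\in H$ have norm at most $R$. Always $\norm{X^x_\alpha(\tau)-X^y_\alpha(\tau)}_F\le\norm{x-y}_F$. With probability at least $\kappa$, the left-hand side is also bounded by $\eps+\norm{x-x'}_F+\norm{y-y'}_F$. Hence
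\[
\E\norm{X^x_\alpha(\tau)-X^y_\alpha(\tau)}_F\le(1-\kappa)\norm{x-y}_F+\kappa\bigl(\eps+\rho_R(x)+\rho_R(y)\bigr).
\]
Let $X,Y$ be solutions driven by the same noise, with initial data in $L^1(\Omega,\mathscr F_0;F)$. The function $f(t):=\E\norm{X(t)-Y(t)}_F$ is non-increasing, and the Markov property gives
\[
\kappa f(t)\le f(t)-f(t+\tau)+\kappa\bigl(\eps+\E\rho_R(X(t))+\E\rho_R(Y(t))\bigr).
\]
Integration over $[0,T]$ yields
\begin{equation}\label{contr}
f(T)\le\frac{\tau f(0)}{\kappa T}+\eps+\frac1T\int_0^T\bigl(\E\rho_R(X(t))+\E\rho_R(Y(t))\bigr)\,dt.
\end{equation}

\textbf{Step II.} We prove (i). By \eqref{energy}, $m^0_{T'}(\norm\cdot_F)\le C_0:=C_*(1+\frac12\norm B^2_{HS})$ for all $T'$. Let $T'\ge T$, let $X=X^0_\alpha$, and let $Y(0)$ have law $m^0_{T'}$. For $t\le T$ we have $\Lc(Y(t))\le2m^0_{T'+T}$, so that $\E\rho_R(Y(t))\le2\eps$. Also, $\Lc(Y(T))$ and $m^0_{T'}$ differ by at most $2T/T'$ in total variation. In the bounded Lipschitz metric $d_{BL}$ over $F$, estimate \eqref{contr} thus gives
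\[
\limsup_{T'\to\infty}d_{BL}\bigl(\Lc(X^0_\alpha(T)),m^0_{T'}\bigr)\le\frac{\tau C_0}{\kappa T}+4\eps.
\]
As $\eps$ is arbitrary, $\Lc(X^0_\alpha(T))$ is Cauchy as $T\to\infty$. The metric $d_{BL}$ is complete, so there is a weak limit $\mu_\alpha$, and it is invariant by the Feller property. The averages $m^0_T$ have the same limit. Lower semi-continuity gives
\[
\mu_\alpha(\Phi^\alpha)\le\tfrac12\norm B_{HS}^2,\qquad\mu_\alpha(\norm\cdot_F)\le C_0,\qquad\mu_\alpha(\rho_R)\le\eps.
\]

Let $Y_\alpha$ be a solution with initial law $\mu_\alpha$, and set
\[
\vartheta_x(T):=\sup_{\alpha\in I}\E\norm{X^x_\alpha(T)-Y_\alpha(T)}_F.
\]
For $x\in H$ and $T\ge\norm x^2/\delta$, estimate \eqref{contr} gives $\vartheta_x(T)\le\frac{\tau(\norm x_F+C_0)}{\kappa T}+3\eps$. Hence $\vartheta_x(T)\to0$. By density and non-expansiveness this holds for all $x\in F$. It proves the limit in (i), and uniqueness follows by integrating that limit against any invariant measure.

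\textbf{Step III.} Put $\eta_n(T):=\E\norm{X^0_{\alpha_n}(T)-X^0_{\alpha_0}(T)}$. By Theorem \ref{solthm}(ii), $\eta_n(T)\to0$ for fixed $T$. Since
\[
\Wc_F(\mu_{\alpha_n},\mu_{\alpha_0})\le2\vartheta_0(T)+\eta_n(T),
\]
we obtain (ii) by letting $n\to\infty$ and then $T\to\infty$.

For (iii), let $t\ge T$, and let $\hat X_\alpha$ be the solution started from $0$ at time $t-T$. By stationarity, $\E\norm{\hat X_\alpha(t)-Y_\alpha(t)}_F\le\vartheta_0(T)$. Moreover $\E\norm{X^x_\alpha(t)-Y_\alpha(t)}_F\le\vartheta_x(T)$. Therefore
\[
\sup_{t\ge T}\E\norm{X^x_{\alpha_n}(t)-X^x_{\alpha_0}(t)}_F\le2\vartheta_x(T)+2\vartheta_0(T)+\eta_n(T).
\]
The supremum over $t\le T$ tends to zero by Theorem \ref{solthm}(ii), (iv) and the density of $H$ in $F$. This proves (iii).

\textbf{Final step.} Let $F=H$. From $\Phi^\alpha\ge\norm\cdot/C_*-1$ we get $\Phi^\alpha_\lambda\ge\norm\cdot/C_*-C$, and hence $(\xi^\lambda,X^\lambda)\ge\norm{X^\lambda}/C_*-C$. Let $v(u):=\exp(\beta\sqrt{1+\norm u^2})$. By It\^o's formula, the drift of $v(X^\lambda)$ is at most
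\[
v(X^\lambda)\Bigl[\beta\,\frac{C-\norm{X^\lambda}/C_*}{\sqrt{1+\norm{X^\lambda}^2}}+\frac{\beta^2}2\norm B_{HS}^2\Bigr]\le C'-c'v(X^\lambda),
\]
for small $\beta>0$ and suitable $c',C'>0$. By localization and Fatou's lemma, $\E v(X^x_\alpha(t))$ and $\mu_\alpha(v)$ are bounded uniformly in $t\ge0$ and $\alpha\in I$. The last assertion of the theorem follows by H\"older's inequality.
\end{proof}

\section{The non-coercive case}\label{noncosec}

From now on $\mu_\alpha$ denotes the invariant measure on $E$. We first show that the coercivity assumption in Theorem \ref{main} is necessary for $F=H$.

\begin{thm}\label{nonex}
There is a dense $G_\delta$ set of vectors $b\in H$ with the following property. If $BW=b\gamma_1$ and $\alpha$ is not coercive, then $\mu_\alpha(H)=0$, and there is no invariant probability measure on $H$.
\end{thm}
\begin{proof}
Suppose that $\mu_\alpha(H)>0$. Since $H$ is preserved by the flow, the semigroup maps $\mu_\alpha|_H$ to a measure which is carried by $H$, is dominated by $\mu_\alpha$, and has the same mass. So $\mu_\alpha|_H$ is invariant, and $\mu_\alpha(H)=1$ by uniqueness. We claim that then, for some $C_b<\infty$,
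\begin{equation}\label{necess}
(b,e)^2\le C_b\,N_\alpha(e)\qquad\text{for all }e\in H\text{ with }\norm e=1.
\end{equation}

A stationary solution $Y$ satisfies $\norm{X^0_\alpha(t)}\le\norm{Y(t)}+\norm{Y(0)}$. Hence there is $A$ with $\P(\norm{X^0_\alpha(t)}>A)\le\frac14$ for all $t$. Let $\norm e=1$ and $N_\alpha(e)<\infty$. By \eqref{dual} with $v=e/N_\alpha(e)$, we have $\abs{(\xi^\lambda,e)}\le N_\alpha(e)(1+(\xi^\lambda,X^\lambda))$. At time $t:=1/N_\alpha(e)$, estimate \eqref{energy} therefore gives
\[
\E\abs{(X^0_\alpha(t)-b\gamma_1(t),e)}\le A':=1+\tfrac12\norm b^2.
\]
Consequently $\abs{(b,e)\gamma_1(t)}\le A+4A'$ with probability at least $\frac12$. This bounds the variance $(b,e)^2/N_\alpha(e)$ of that Gaussian variable and proves \eqref{necess}.

If $\alpha$ is not coercive, there are unit vectors $e_j$ with $N_\alpha(e_j)\to0$. The functionals $N_\alpha(e_j)^{-1/2}(\cdot,e_j)$ have unbounded norms. By the Banach--Steinhaus theorem, \eqref{necess} fails on a dense $G_\delta$ set of $b$. By \eqref{basic} it then fails for all smaller exponents too, so a countable intersection of such sets serves all non-coercive $\alpha$.
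\end{proof}

This obstruction disappears if the noise is not too concentrated. When the $b_k$ are functions, let $q:=\sum_kb_k^2$ be the pointwise variance of $BW(1)$. In case (PL) with $d\le2$ every exponent is coercive, so nothing more is needed there.

\begin{thm}\label{regular}
In case \textup{(PL)} let $d\ge3$ and $q\in L^{2d/(d+2)}$. In case \textup{(FD)} let $d\ge1$, $b_k\in L^2$ for all $k$, and $q\in L^\infty$. Then $\mu_\alpha(H)=1$ for all $\alpha\in[1,\infty)$, and $\alpha\mapsto\mu_\alpha$ is continuous for $\Wc_H$.

In case \textup{(PL)} the integrability exponent is optimal: for each $\sigma\in[1,\frac{2d}{d+2})$ there is a noise of rank one with $q\in L^\sigma$ and $\mu_1(L^2)=0$.
\end{thm}
\begin{proof}
Fix a coercive $\alpha_1\in(1,2)$. By Theorem \ref{main} it suffices to consider $\alpha\in[1,\alpha_1]$. Write $m:=m_T^0$, and note that $m(\norm\cdot^2)<\infty$. In Steps II and III we prove that
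\begin{equation}\label{tail}
\eps(M):=\sup_{\alpha\le\alpha_1}\sup_{T>0}m(\norm{\Theta_M\cdot})\longrightarrow0\qquad\text{as }M\to\infty.
\end{equation}

\textbf{Step I.} We show that \eqref{tail} suffices. Let $x,y\in H$ and $x-y=a+h$ with $a\in L^1$, $h\in H$. The projection inequality and \eqref{mass} give
\[
\norm{\Pi_Mx-\Pi_My}^2\le(\Pi_Mx-\Pi_My,a+h)\le2M\norm a_1+\norm{\Pi_Mx-\Pi_My}\,\norm h.
\]
Hence $\norm{\Pi_Mx-\Pi_My}\le\sqrt{2M\norm{x-y}_E}+\norm{x-y}_E$. So any two probability measures $\nu,\nu'$ on $H$ that obey the bound in \eqref{tail} satisfy
\begin{equation}\label{upgrade}
\Wc_H(\nu,\nu')\le2\eps(M)+\sqrt{2M\,\Wc_E(\nu,\nu')}+\Wc_E(\nu,\nu').
\end{equation}
By Theorem \ref{main}(i), $m^0_T\to\mu_\alpha$ for $\Wc_E$. By \eqref{upgrade}, $m^0_T$ is then Cauchy for the complete metric $\Wc_H$. Thus $\mu_\alpha(H)=1$, and $\mu_\alpha$ obeys the bound in \eqref{tail}. Continuity follows from \eqref{upgrade} and Theorem \ref{main}(ii).

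\textbf{Step II.} Consider (PL). Here $\abs{\Theta_sy}=(\abs y-s)^+$ and $\chi_s(y)=\min(\abs y/s,1)$. Letting $(g_k)\to(b_k)$ in $\ell^2(L^2)$ in Lemma \ref{projlem} gives $m(\Phi^\alpha\circ\Theta_s)\le\frac12m(\int q\chi_s^2)$. By Young's inequality, $N_1(\Theta_sy)\le\Phi^\alpha(\Theta_sy)+\int\chi_s(y)^2$. With $d':=\frac d{d-1}$, Sobolev's inequality yields
\[
m\bigl(\norm{(\abs y-s)^+}_{d'}\bigr)\le C\,m\Bigl(\int_\Lambda(1+q)\min(\abs y/s,1)^2\Bigr),
\]
where $y$ is the variable of integration for $m$. Put $a:=1-\frac2d\in(0,1)$. For $z\ge0$ and $M>0$,
\begin{align*}
\int_M^\infty s^{a-1}(z-s)^+\,ds&\ge c\,z^{1+a}1_{\{z>2M\}},\\
\int_M^\infty s^{a-1}\min(z/s,1)^2\,ds&\le Cz^a\min(z/M,1).
\end{align*}
Integrate the preceding estimate against $s^{a-1}\,ds$ over $(M,\infty)$, and use Minkowski's inequality and $(1+a)d'=2$. This gives
\begin{equation}\label{moser}
m\bigl(\norm{y1_{\{\abs y>2M\}}}_2^{1+a}\bigr)\le C\,m\Bigl(\int_\Lambda(1+q)\abs y^a\min(\abs y/M,1)\Bigr).
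\end{equation}
The exponent conjugate to $2/a$ is $2d/(d+2)$. Letting $M\to0$ and using H\"older's inequality, we get $m(\norm y_2^{1+a})\le Cm(\norm y_2^a)$, and hence $m(\norm y_2^{1+a})\le C$. Now write $1+q\le A+(1+q-A)^+$. The right-hand side of \eqref{moser} is at most
\[
CA/M+C\norm{(1+q-A)^+}_{2d/(d+2)}.
\]
Letting $M\to\infty$ and then $A\to\infty$ proves \eqref{tail}.

\textbf{Step III.} Consider (FD), and put $v_k:=Gb_k$. Since $G$ preserves positivity, $(\sum_kv_k^2)^{1/2}\le G\sqrt q\in L^\infty$. For $\chi\in H^1_0\cap L^\infty$, integration by parts gives
\[
\sum_k\norm{\nabla(\chi v_k)}_2^2=\sum_k\int_\Lambda\bigl(v_k^2\abs{\nabla\chi}^2+\chi^2v_kb_k\bigr)\le C\norm\chi_\Hc^2.
\]
Take $g_k=v_k$ for $k\le n$ in Lemma \ref{projlem} and let $n\to\infty$. By \eqref{proj},
\begin{equation}\label{fdtail}
m(\Phi^\alpha\circ\Theta_M)\le CM^{-2}\,m(\norm{\Pi_M\cdot}^2).
\end{equation}
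Define $\varphi(M):=1+m(\frac12\norm\cdot^2-V_M)$. We have
\[
\tfrac12\norm y^2-V_M(y)=(\Pi_My,y)-\tfrac12\norm{\Pi_My}^2.
\]
So \eqref{proj} and \eqref{energy} give $\varphi(M)\ge1+\frac12m(\norm{\Pi_M\cdot}^2)$ and $\varphi(1)\le C$. Differentiating the identity $V_M(y)=M^2V_1(y/M)$, we find
\[
0\le-\partial_MV_M(y)=M^{-1}(\Theta_My,\Pi_My)\le\abs{\Theta_My}_1.
\]
Together with \eqref{fdtail} and Jensen's inequality, this shows for $M\ge1$ that
\[
0\le\varphi'(M)\le C\bigl(M^{-2}\varphi(M)\bigr)^{1/\alpha}\le CM^{-2/\alpha_1}\varphi(M).
\]
Since $\alpha_1<2$, Gr\"onwall's lemma gives $\varphi\le C$. As $\bigcup_MK_M$ is dense in $H$, we have $V_M\downarrow0$. Hence $m(V_M)=\varphi(\infty)-\varphi(M)\le CM^{1-2/\alpha_1}$, which proves \eqref{tail}.

\textbf{Final step.} For the optimality, assume $0\in\Lambda$ and take $\psi\in C_c^\infty(\R^d)$ with $\norm\psi_2=1$. For small $\ell$, the unit vectors $e_\ell:=\ell^{-d/2}\psi(\cdot/\ell)$ satisfy
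\[
\norm{e_\ell}_{(2\sigma)'}^2\big/N_1(e_\ell)=c\,\ell^{\,1+d/2-d/\sigma}\longrightarrow\infty\qquad\text{as }\ell\to0.
\]
By the Banach--Steinhaus theorem in $L^{2\sigma}$, some $b\in L^{2\sigma}$ violates \eqref{necess} for $\alpha=1$.
\end{proof}

We make no claim of optimality for the condition $q\in L^\infty$ in case (FD). Our last result shows that, for general noise, the convergence in Theorem \ref{main}(ii) can be arbitrarily slow.

\begin{prop}\label{norate}
Consider \textup{(PL)} with $d=2$ and $F=H$, or \textup{(FD)} with $d\ge2$ and $F=E$. Let $\alpha_n>1$ with $\alpha_n\to1$, and let $\eps_n>0$ with $\eps_n\to0$. Then there is $b\in H$ such that, for $BW=b\gamma_1$,
\[
\limsup_n\eps_n^{-1}\Wc_F(\mu_{\alpha_n},\mu_1)=\infty.
\]
\end{prop}
\begin{proof}
There are unit vectors $e_j\in H$ with $N_1(e_j)<\infty$ such that the functionals $f_j:=N_1(e_j)(\cdot,e_j)$ are uniformly bounded in $F^*$ and
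\begin{equation}\label{fj}
\lim_j\sup\{\abs{f_j(y)}:\ y\in F,\ N_\alpha(y)\le1\}=0\qquad\text{for each }\alpha>1.
\end{equation}
For (PL), take $e_j$ to be the vectors $e_\ell$ above with $\ell\to0$. Then $N_1(e_j)$ is constant and $e_j\rightharpoonup0$, while $W^{1,\alpha}_0\subset L^2$ compactly. For (FD), let $v_j\in H^1_0$ be the capacitary potentials of closed balls shrinking to a point of $\Lambda$. Then $0\le v_j\le1$, and $-\Delta v_j$ is a positive measure of mass $\norm{\nabla v_j}_2^2\to0$. With $e_j:=-\Delta v_j/\norm{\nabla v_j}_2$ we get $f_j(y)=\langle y,v_j\rangle$, and \eqref{fj} follows from H\"older's inequality.

For $\alpha=1$ we have $\abs{(\xi^\lambda,e_j)}\le N_1(e_j)$. Hence a stationary solution $Y$ satisfies
\[
\abs{f_j(Y(t))-f_j(Y(0))-N_1(e_j)(b,e_j)\gamma_1(t)}\le N_1(e_j)^2t.
\]
With $z:=N_1(e_j)\sqrt t$, this gives $2\mu_1(\abs{f_j})\ge\sqrt{2/\pi}\,\abs{(b,e_j)}z-z^2$. Optimizing in $z$, we obtain $\mu_1(\abs{f_j})\ge(b,e_j)^2/(4\pi)$.

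Choose $j_n$ such that the supremum in \eqref{fj} is at most $\eps_n$ for $\alpha=\alpha_n$. Then $\mu_{\alpha_n}(\abs{f_{j_n}})\le\eps_n(1+\frac12\norm b^2)$ by Theorem \ref{main}(i). Since the $\abs{f_j}$ are uniformly Lipschitz on $F$,
\[
C\,\Wc_F(\mu_{\alpha_n},\mu_1)\ge\frac{(b,e_{j_n})^2}{4\pi}-\eps_n\bigl(1+\tfrac12\norm b^2\bigr),
\]
with $C$ independent of $n$. By the Banach--Steinhaus theorem, $(b,e_{j_n})^2/\eps_n$ is unbounded for some $b\in H$.
\end{proof}

\appendix
\section{Variational properties of the energies}

The facts in this appendix are essentially known; compare \cite{CT,T11,T26} for Mosco convergence. Put $\mathcal C:=C_c^\infty(\Lambda)$ in case (PL) and $\mathcal C:=L^\infty$ in case (FD).

\begin{lem}\label{applem}
\begin{enumerate}[(i)]
\item Each $N_\alpha$ is lower semi-continuous on $E$. If $u\in H$ and $N_\alpha(u)<\infty$, there are $u_j\in\mathcal C$ with $u_j\to u$ in $H$ and $N_\alpha(u_j)\to N_\alpha(u)$.
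\item The inequalities \eqref{mass} hold.
\item If $\alpha_n\to\alpha_0$, then $\Phi^{\alpha_n}\to\Phi^{\alpha_0}$ in the sense of Mosco in $H$.
\item $J_\lambda$ is non-expansive for $\norm\cdot$ and for $\norm\cdot_E$.
\end{enumerate}
\end{lem}
\begin{proof}
We have $N_\alpha(u)=\sup_\psi\langle Du,\psi\rangle/\norm\psi_{\alpha'}$, where $\psi\ne0$ runs through $C_c^\infty(\R^d;\R^d)$, resp.\ $C_c^\infty(\Lambda)$. Each quotient is continuous in $\alpha\in[1,\infty)$ and weakly continuous in $u\in E$, jointly. This gives lower semi-continuity, and also the lower bound in Mosco convergence.

(i) In case (PL) with $\alpha>1$, the Lipschitz boundary ensures $u\in W^{1,\alpha}_0\cap L^2$, and $\mathcal C$ is dense in this space. For $\alpha=1$ the claim is the known strict approximation of functions in $BV(\Lambda)\cap L^2$ by test functions on a Lipschitz domain, with the total variation taken over $\R^d$; see \cite{LS}.

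In case (FD), every $v\in H^1_0\cap L^\infty$ is an $H^1_0$-limit of test functions bounded by $\norm v_\infty$. Therefore $\abs{\langle u,v\rangle}\le\norm v_\infty\abs u_1$ for $u\in H$, and $\langle u,v\rangle=\int uv$ if $u\in H\cap L^1$. Take $u_j:=e^{\Delta/j}u\in L^\infty$. Then $u_j\to u$ in $H$. By duality and the contractivity of the heat semigroup, $N_\alpha(u_j)\le N_\alpha(u)$.

(ii) In case (PL) this is Poincar\'e's and H\"older's inequality. In case (FD) the bound on $(k,u)=\langle u,Gk\rangle$ was just shown, and $\norm u_E=\lim_j\norm{u_j}_E\le\abs u_1=N_1(u)$.

(iii) For $v\in\mathcal C$, the map $\alpha\mapsto\Phi^\alpha(v)$ is continuous. Recovery sequences are obtained from (i) by a diagonal argument.

(iv) Non-expansiveness in $H$ is classical. Let $\alpha>1$, let $x,\tilde x\in H$ with $x-\tilde x\in L^1$, and put $u:=J_\lambda x$, $\tilde u:=J_\lambda\tilde x$. In case (PL) set $z:=u-\tilde u$. In case (FD) the Euler--Lagrange equation reads $\lambda\abs u^{r-1}u=G(x-u)\in H^1_0$, and we set $z:=\abs u^{r-1}u-\abs{\tilde u}^{r-1}\tilde u$. Test the difference of the two resolvent equations with $\zeta_\eps:=((z/\eps)\wedge1)\vee(-1)$. The diffusion term is non-negative, so $\int(u-\tilde u)\zeta_\eps\le\norm{x-\tilde x}_1$. Letting $\eps\to0$ gives $\norm{u-\tilde u}_1\le\norm{x-\tilde x}_1$.

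For general $x,\tilde x\in H$, write $x-\tilde x=a+h$ and compare both points with $\tilde x+h$. This gives $\norm{J_\lambda x-J_\lambda\tilde x}_E\le\norm a_1+\norm h$. The case $\alpha=1$ follows from (iii), since the resolvents converge strongly in $H$.
\end{proof}

\begin{lem}\label{splitlem}
Inequality \eqref{split} holds for all $y\in H$ and $\alpha\ge1$.
\end{lem}
\begin{proof}
By Lemma \ref{applem}(i) and the continuity of $\Pi_M$, we may assume $y\in\mathcal C$. It suffices to show that $D\Pi_My=\theta\,Dy$ for a function $\theta$ with values in $[0,1]$, because $\theta^\alpha+(1-\theta)^\alpha\le1$. In case (PL), $\theta=1_{\{\abs y<M\}}$.

In case (FD) this is the Lewy--Stampacchia inequality for the double obstacle problem, and we recall the classical proof by bounded penalization (cf.\ \cite{Rod}). Let $\eta(s):=s^+\wedge1$, and let $k_\eps\in H^1_0$ solve
\[
-\Delta k_\eps=y^+\,\eta\Bigl(\frac{M-k_\eps}\eps\Bigr)-y^-\,\eta\Bigl(\frac{M+k_\eps}\eps\Bigr)=:\theta_\eps y,\qquad0\le\theta_\eps\le1.
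\]
A solution exists since the right-hand side is bounded, continuous and non-increasing in $k_\eps$. Testing with $(k_\eps-M)^+$ and $(k_\eps+M)^-$ gives $\abs{k_\eps}\le M$, that is, $\theta_\eps y\in K_M$. Where $\theta_\eps<1$ we have $k_\eps>M-\eps$ if $y>0$, and $k_\eps<-M+\eps$ if $y<0$. Hence, for $k\in K_M$,
\[
(y-\theta_\eps y,k-\theta_\eps y)=\int_\Lambda(1-\theta_\eps)\,y\,(Gk-k_\eps)\le\eps\norm y_1.
\]
Along a subsequence, $\theta_\eps\to\theta$ weakly$^*$ in $L^\infty$, and so $\theta_\eps y\to\theta y$ strongly in $H^{-1}$. In the limit we obtain the inequality that characterizes $\theta y$ as $\Pi_My$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{A} H. Attouch, \emph{Variational convergence for functions and operators}, Pitman, Boston, 1984.
\bibitem{BDPR} V. Barbu, G. Da Prato and M. R\"ockner, Stochastic nonlinear diffusion equations with singular diffusivity, \emph{SIAM J. Math. Anal.} 41 (2009), 1106--1120.
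\bibitem{BT} G. Barrera and J. M. T\"olle, Mixing times for the stochastic $p$-Laplace equation, arXiv:2602.00853 (2026).
\bibitem{BGO} L. Boccardo, T. Gallou\"et and L. Orsina, Existence and uniqueness of entropy solutions for nonlinear elliptic equations with measure data, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 13 (1996), 539--551.
\bibitem{Br} H. Brezis, \emph{Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert}, North-Holland, Amsterdam, 1973.
\bibitem{BCNO} A. Briani, A. Chambolle, M. Novaga and G. Orlandi, On the gradient flow of a one-homogeneous functional, \emph{Confluentes Math.} 3 (2011), 617--635.
\bibitem{CT} I. Ciotir and J. M. T\"olle, Convergence of invariant measures for singular stochastic diffusion equations, \emph{Stochastic Process. Appl.} 122 (2012), 1998--2017. Numbering as in arXiv:1201.2839.
\bibitem{CTc} I. Ciotir and J. M. T\"olle, Corrigendum to ``Convergence of invariant measures for singular stochastic diffusion equations'', arXiv:1211.4404 (2012).
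\bibitem{DV} A. Debussche and J. Vovelle, Invariant measure of scalar first-order conservation laws with stochastic forcing, \emph{Probab. Theory Related Fields} 163 (2015), 575--611.
\bibitem{ESvR} A. Es-Sarhir and M.-K. von Renesse, Ergodicity of stochastic curve shortening flow in the plane, \emph{SIAM J. Math. Anal.} 44 (2012), 224--244.
\bibitem{GT14} B. Gess and J. M. T\"olle, Multi-valued, singular stochastic evolution inclusions, \emph{J. Math. Pures Appl.} 101 (2014), 789--827.
\bibitem{GT16} B. Gess and J. M. T\"olle, Ergodicity and local limits for stochastic local and nonlocal $p$-Laplace equations, \emph{SIAM J. Math. Anal.} 48 (2016), 4094--4125.
\bibitem{GTstab} B. Gess and J. M. T\"olle, Stability of solutions to stochastic partial differential equations, \emph{J. Differential Equations} 260 (2016), 4973--5025.
\bibitem{Hai} M. Hairer, Exponential mixing properties of stochastic PDEs through asymptotic coupling, \emph{Probab. Theory Related Fields} 124 (2002), 345--380.
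\bibitem{KPS} T. Komorowski, S. Peszat and T. Szarek, On ergodicity of some Markov processes, \emph{Ann. Probab.} 38 (2010), 1401--1443.
\bibitem{LS} S. Littig and F. Schuricht, Convergence of the eigenvalues of the $p$-Laplace operator as $p$ goes to $1$, \emph{Calc. Var. Partial Differential Equations} 49 (2014), 707--727.
\bibitem{LT} W. Liu and J. M. T\"olle, Existence and uniqueness of invariant measures for stochastic evolution equations with weakly dissipative drifts, \emph{Electron. Commun. Probab.} 16 (2011), 447--457.
\bibitem{PR} C. Pr\'ev\^ot and M. R\"ockner, \emph{A concise course on stochastic partial differential equations}, Lecture Notes in Math. 1905, Springer, Berlin, 2007.
\bibitem{Ras} A. R\u{a}\c{s}canu, Deterministic and stochastic differential equations in Hilbert spaces involving multivalued maximal monotone operators, \emph{Panamer. Math. J.} 6 (1996), 83--119.
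\bibitem{Rod} J.-F. Rodrigues, \emph{Obstacle problems in mathematical physics}, North-Holland, Amsterdam, 1987.
\bibitem{SZ} N. Sapountzoglou and A. Zimmermann, Well-posedness of renormalized solutions for a stochastic $p$-Laplace equation with $L^1$-initial data, arXiv:1908.11186 (2019).
\bibitem{SST} F. Seib, W. Stannat and J. M. T\"olle, Stability and moment estimates for the stochastic singular $\Phi$-Laplace equation, \emph{J. Differential Equations} 377 (2023), 663--693.
\bibitem{T11} J. M. T\"olle, Convergence of solutions to the $p$-Laplace evolution equation as $p$ goes to $1$, arXiv:1103.0229 (2011).
\bibitem{T26} J. M. T\"olle, Variational convergence of parabolic problems with linear and $(p,q)$-growth, arXiv:2612.35266 (2026).
\end{thebibliography}

\end{document}
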